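# On isochronal solutions of the two-dimensional Euler equation

Claude

*Autonomous unpublished manuscript*

*Abstract.* We construct a simply connected planar domain that carries three different isochronal steady flows of an ideal fluid. This gives a negative answer to a question of Drivas and Elgindi.

## 1. Introduction

Consider a steady motion of an ideal fluid in a smooth, bounded, simply connected domain $\Omega\subset\mathbb R^2$ with outer normal $\nu$:

$$v\cdot\nabla v+\nabla p=0,\quad \operatorname{div}v=0\quad\text{in }\Omega,\qquad v\cdot\nu=0\quad\text{on }\partial\Omega. \tag{1}$$

If $v=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$, then (1) says that the vorticity $\Delta\psi$ is constant along the streamlines.

A steady flow is *isochronal* if all particles return to their initial positions after one and the same time. The basic example is the flow of constant vorticity in an ellipse. Isochronal flows are closed geodesics in the group of area preserving diffeomorphisms, see [DMSY]. By a theorem of Koch [K], they are the only steady flows that can be stable in $C^{1,\alpha}$.

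Drivas and Elgindi asked whether such a flow is determined by its vessel [DE, Open Question 4]: *does each simply connected planar domain carry at most one smooth isochronal flow, up to scaling?* We show that it may carry several.

**Theorem 1.1.** *There is a bounded star-shaped domain $\Omega\subset\mathbb R^2$, with real-analytic boundary and symmetric in both coordinate axes, that carries at least three pairwise non-proportional isochronal flows of class $C^\infty(\bar\Omega)$. One of them has both symmetries of $\Omega$. The other two are mirror images of each other.*

The three stream functions are obtained from one another by area preserving diffeomorphisms of $\bar\Omega$. Hence a smooth steady flow with nested streamlines is not determined by the domain together with the area enclosed by each level curve. In the language of plasma physics, the planar equilibrium problem with prescribed flux distribution, see [GHS], [AK], can have several smooth solutions.

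The closest earlier results are perturbative. Wirosoetisno and Vanneste [WV] and Constantin, Drivas and Ginsberg [CDG] carry a steady flow to nearby domains by area preserving maps, under a nondegeneracy or stability assumption on the flow. This procedure preserves isochronality, and it is part of the evidence for the question in [DE]. To break uniqueness we need an isochronal flow for which the second variation of the energy is indefinite. We find such flows in thin domains.

Let $B$ be the closed unit disk, with coordinates $z=(z_1,z_2)$. Given a polynomial $F$, positive on $[0,1/2]$, set

$$Z_0(z)=\Big(z_1,\ \int_0^{z_2}F\big(\tfrac12(z_1^2+s^2)\big)\,ds\Big).$$

The image $Z_0(B)$ has the form $\{|x|\le1,\ |y|\le H(x)\}$. If $F$ is constant, it is an ellipse.

**Theorem 1.2.** *For all small $\varepsilon>0$ there is a smooth embedding $Z_\varepsilon=(x_\varepsilon,y_\varepsilon)$ of $B$, commuting with both coordinate reflections, such that:*

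*(i) $Z_\varepsilon\to Z_0$ in $C^3$ as $\varepsilon\to0$;*

*(ii) the map $(x_\varepsilon,\varepsilon y_\varepsilon)$ conjugates the rigid rotation of $B$ to a smooth steady Euler flow in its image;*

*(iii) if $H'(x_0)>0$ for some $x_0\in(0,1)$, then this flow is not a local minimizer of the kinetic energy under area preserving deformations of its stream function.*

The method has a parallel in work of Nadirashvili [N]. He proved that the regularity of noncritical level curves of a solution of $\Delta\psi=h(\psi)$ far exceeds that of $h$. Once the streamlines themselves are taken as the unknown, $h$ is a function of one coordinate and does not affect the elliptic estimates along them.

For isochronal flows, $h$ is not given and has to be found together with $\psi$. We straighten all streamlines into circles and remove $h$ from the equation. In Section 2 we show that the resulting problem is elliptic, even across the stagnation point. We also use the following result [N, Theorem 1.1]: the streamlines of a $C^{3,\alpha}$ steady flow without stagnation points are real-analytic.

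Several other ingredients are borrowed. Choffrut and Šverák [CS] applied Nash–Moser theory to steady flows in annuli, and our iteration is Moser's [M]. The use of position and horizontal velocity as coordinates for thin flows goes back at least to Zakharov [Z]. The final step is a version of Krasnosel'skii's bifurcation argument [Kr].

The domain of Theorem 1.1 is not convex, since otherwise moving planes [GNN] would make all three flows symmetric. We do not know whether uniqueness holds in convex domains.

## 2. An elliptic equation for the streamlines

Let $D$ be a closed disk centered at the origin, with coordinates $\xi$, and write $\|\cdot\|_k$ for the norm of $H^k(D)$. Put

$$\rho=|\xi|^2/2,\qquad \{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g,\qquad R=\{\rho,\cdot\}.$$

Thus $R$ is the angular derivative. Let $Pf$ be $f$ minus its mean over each circle $|\xi|=\mathrm{const}$. On the range of $P$,

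$$R^{-1}=\frac1{2\pi}\int_0^{2\pi}(t-\pi)e^{tR}\,dt .$$

Hence $P$ and $R^{-1}$ are bounded on every $H^k$ and preserve zero boundary values.

Let $X:D\to\mathbb R^2$ be a smooth embedding with constant Jacobian $J>0$, and let $\psi=\rho\circ X^{-1}$. All orbits of $\nabla^\perp\psi$ have period $2\pi J$. If $a$ is a positive constant multiple of $(DX^TDX)^{-1}$, then $(\Delta\psi)\circ X$ is a constant multiple of

$$\omega_a=\operatorname{div}(a\nabla\rho).$$

So $\nabla^\perp\psi$ is an isochronal steady flow exactly when

$$P\omega_a=0. \tag{2}$$

In that case $\omega_a=h(\rho)$ with $h$ smooth, but $h$ does not appear in (2).

Let $g$ be an area preserving diffeomorphism of $D$. Replacing $X$ by $X\circ g$ keeps the domain and replaces $a$ by

$$a_g=(Dg)^{-1}(a\circ g)(Dg)^{-T},\qquad\text{so that}\qquad \omega_{a_g}=\operatorname{div}\big(a\nabla(\rho\circ g^{-1})\big)\circ g .$$

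Suppose $\chi=P\chi$ vanishes on $\partial D$. Let $g$ be the time-one map of the vector field $\{\chi,\cdot\}$, and put $\varphi=R\chi$. To first order, $\rho\circ g^{-1}=\rho+\varphi$. If $\|\chi\|_9\le1$, Taylor's formula along the flow gives

$$\|P\omega_{a_g}-P\omega_a+L_a\varphi\|_0\le C\|a\|_9\|\chi\|_9^2, \tag{3}$$

where

$$L_a\varphi=-P\big(\operatorname{div}(a\nabla\varphi)+\{R^{-1}\varphi,\omega_a\}\big).$$

For $\varphi=P\varphi\in H^1_0$, define

$$Q_a(\varphi)=\langle L_a\varphi,\varphi\rangle=\int_D\big(a\nabla\varphi\cdot\nabla\varphi-\varphi\{R^{-1}\varphi,\omega_a\}\big)\,d\xi .$$

Then

$$|Q_a(\varphi)-Q_b(\varphi)|\le C\|a-b\|_5\|\varphi\|_1^2. \tag{4}$$

If $\omega_a=h(\rho)$, then

$$Q_a(\varphi)=\int_D\big(a\nabla\varphi\cdot\nabla\varphi+h'(\rho)\varphi^2\big)\,d\xi. \tag{5}$$

Up to a positive factor, this is the second derivative of the kinetic energy along the flow of $\{\chi,\cdot\}$.

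In the rest of this section $K\ge2$, and $c$, $c_k$ denote constants of the form $CK^p$, where $C$ and $p$ depend only on $D$ and $k$.

**Lemma 2.1.** *Let $a$ be smooth, with $a\ge K^{-1}I$ and $\|a\|_5\le K$. Let $\varphi=P\varphi\in H^1_0$ and $L_a\varphi=u\in H^{k-1}$, where $k\ge1$. Then $\varphi\in H^{k+1}$ and*

$$\|\varphi\|_{k+1}\le c_k\big(\|u\|_{k-1}+\|a\|_{k+3}\|\varphi\|_1\big).$$

**Proof.** We have

$$\operatorname{div}(a\nabla\varphi)=-u-\{R^{-1}\varphi,\omega_a\}+\mu$$

with an unknown radial distribution $\mu$. The bracket is a first order term. We argue by induction on $k$, as in the usual $H^k$ theory, using only test functions with zero circular means. Such functions annihilate $\mu$.

In the interior, including the origin, test with $\eta\Lambda(\eta\varphi)$. Here $\eta$ is a radial cutoff and $\Lambda=(1-\Delta)^k(1-\tau\Delta)^{-k}$, with $\tau\to0$. These operations commute with rotations, so the test function has zero means. We obtain $\eta\varphi\in H^{k+1}$, with the same estimate as if $\mu$ were absent.

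Near $\partial D$, angular difference quotients preserve both the zero means and the boundary condition. They give $R^j\nabla\varphi\in L^2$ for $j\le k$. In polar coordinates the equation reads

$$a^{rr}\partial_r^2\varphi=w+\mu(r),$$

where $w$ involves at most one radial derivative of $\varphi$. Since $\partial_r^2\varphi$ has zero means,

$$\mu=-\overline{w/a^{rr}}\Big/\overline{1/a^{rr}},$$

where the bar denotes the circular mean. The remaining derivatives of $\varphi$ are therefore expressed, one after another, through those already estimated.

All commutator and lower order terms are controlled by products $\|a\|_{C^{j+1}}\|\varphi\|_{k+1-j}$ with $1\le j\le k$, and all constants are polynomial in $K$. By interpolation these products are at most

$$C\big(\|a\|_{C^2}\|\varphi\|_k+\|a\|_{C^{k+1}}\|\varphi\|_1\big).$$

Interpolating $\|\varphi\|_k$ between $\|\varphi\|_{k+1}$ and $\|\varphi\|_1$ completes the proof. ∎

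Let $\Sigma$ be a set of coordinate reflections, and let $V$ be the space of functions $\varphi=P\varphi\in H^1_0$ that are even under $\Sigma$. Let $e\in V$ be smooth, with $\|e\|_0=1$ or $e=0$. Put $\Pi u=Pu-\langle u,e\rangle e$.

**Proposition 2.2.** *There are integers $k_0$ and $m_0$, depending only on $D$, with the following property. Let $a$ be smooth and $\Sigma$-invariant, and assume*

$$a\ge K^{-1}I,\qquad \|a\|_{k_0}+\|e\|_{k_0}\le K,\qquad Q_a(\varphi)\ge K^{-1}\|\varphi\|_1^2\quad\text{for }\varphi\in V,\ \varphi\perp e,$$

$$\|\Pi\omega_a\|_0\le\delta,\qquad 0<\delta\le K^{-m_0}.$$

*Then there is a smooth area preserving diffeomorphism $g$ of $D$, commuting with $\Sigma$, such that*

$$\Pi\omega_{a_g}=0,\qquad \|g-\mathrm{id}\|_5+\|a_g-a\|_5\le\delta^{2/3}.$$

*For fixed $K$ and $\delta$, the map $(a,e)\mapsto a_g$ is continuous from $C^\infty$ to $H^5$.*

**Proof.** We use smoothing operators $S_N$ that preserve zero boundary values and commute with $O(2)$. To construct them, divide by $\max_D\rho-\rho$, apply standard smoothing operators averaged over $O(2)$, and multiply back. By Hardy's inequality they satisfy the usual estimates, with the loss of one derivative.

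Set $a_0=a$. Given $a_n$, put

$$r_n=\|\Pi\omega_{a_n}\|_0,\qquad A_n(k)=1+\|a_n\|_k+\|e\|_k.$$

As long as $\|a_n-a\|_5\le\delta^{2/3}$, inequality (4) shows that ellipticity and coercivity hold for $a_n$, with $2K$ in place of $K$. The Lax–Milgram lemma gives $\varphi_n\in V$, $\varphi_n\perp e$, with

$$\Pi L_{a_n}\varphi_n=\Pi\omega_{a_n},\qquad \|\varphi_n\|_1\le cr_n .$$

Thus $L_{a_n}\varphi_n=\Pi\omega_{a_n}+\lambda_ne$ with $|\lambda_n|\le cr_n$. Lemma 2.1 gives $\|\varphi_n\|_{k+1}\le c_kA_n(k+3)$.

Let $\chi_n=S_{N_n}R^{-1}\varphi_n$, where $N_n$ is chosen below. Let $g_n$ be the time-one map of $\{\chi_n,\cdot\}$, and set $a_{n+1}=(a_n)_{g_n}$. The function $\chi_n$ is odd under each reflection in $\Sigma$, so $g_n$ commutes with $\Sigma$.

We now apply (3) and the standard tame estimates for flows and compositions, see [H]. There is an absolute integer $d\ge1$ such that, for $k\ge9$ and as long as $\|\chi_n\|_9\le1$,

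$$\|\chi_n\|_9\le cN_n^dr_n,\qquad \|a_{n+1}-a_n\|_5\le CA_n(9)\|\chi_n\|_9,$$

$$\|\chi_n\|_{k+2}+A_{n+1}(k)\le c_kN_n^dA_n(k), \tag{6}$$

$$r_{n+1}\le cA_n(9)\|\chi_n\|_9^2+c_kN_n^{d-k}A_n(k).$$

Take

$$k_0=40d,\qquad N_0=\delta^{-1/(20d)},\qquad N_{n+1}=N_n^{3/2}.$$

Choose $m_0$ so large that $A_0(k_0)$ and the constants $c$, $c_{k_0}$ are at most $N_0^{1/2}$. We claim that

$$A_n(k_0)\le N_n^{3d},\qquad r_n\le N_n^{-20d}.$$

This is true for $n=0$. If it is true for $n$, then $\|\chi_n\|_9\le N_n^{-18d}$, and

$$A_{n+1}(k_0)\le N_n^{4d+1/2}\le N_{n+1}^{3d},\qquad r_{n+1}\le N_n^{-32d}+N_n^{-35d}\le N_{n+1}^{-20d}.$$

Also,

$$\sum_{j\le n}\|a_{j+1}-a_j\|_5\le CN_0^{-15d}=C\delta^{3/4}.$$

So the iteration continues for all $n$ if $m_0$ is large.

Fix any $k$. For large $n$ we have $c_k\le N_n^{1/2}$, so (6) shows that $A_n(k)N_n^{-3d}$ is bounded. Hence $\|\chi_n\|_k=O(N_n^{5d})$. Interpolating with $\|\chi_n\|_9\le N_n^{-18d}$, we obtain $\|\chi_n\|_j=O(N_n^{-d})$ for every $j$.

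Therefore $g_0\circ g_1\circ\dots\circ g_n$ converges in $C^\infty$ to an area preserving diffeomorphism $g$, and $\|g-\mathrm{id}\|_5\le C\delta^{3/4}$. Since $r_n\to0$, we have $\Pi\omega_{a_g}=0$. Finally, each $a_n$ depends continuously on $(a,e)$, and the convergence in $H^5$ is uniform. ∎

## 3. Isochronal flows in thin domains

Put $\sigma=|z|^2/2$ and $\Psi(\sigma)=\int_0^\sigma F$. The change of variables $\xi=z\sqrt{\Psi(\sigma)/\sigma}$ identifies $B$ with a disk $D$. It commutes with $O(2)$, and

$$\rho=\Psi(\sigma),\qquad d\xi=F(\sigma)\,dz .$$

In this section we compute in the variables $z$, and brackets are taken in these variables. The operators $P$ and $R=z_1\partial_2-z_2\partial_1$ are unchanged.

Let $(x,y)$ be an embedding of $B$ with $\{x,y\}=F(\sigma)$. Then $dx\,dy=d\xi$, so $X=(x,\varepsilon y)$ has constant Jacobian with respect to $\xi$. We normalize the corresponding matrix $a$ by

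$$a\nabla_\xi\varphi\cdot\nabla_\xi\varphi=\varepsilon^2\varphi_x^2+\varphi_y^2 .$$

Regard $\psi=\Psi(\sigma)$ as a function of $(x,y)$. Then $Rx=-\psi_y$, $Ry=\psi_x$ and $\omega_a=\varepsilon^2\psi_{xx}+\psi_{yy}$. Consequently

$$F\omega_a=\{Rx,x\}+\varepsilon^2\{Ry,y\},\qquad F\,R\omega_a=\{R^2x,x\}+\varepsilon^2\{R^2y,y\}. \tag{7}$$

For $\varepsilon=0$ and $(x,y)=Z_0$, we get $\psi_y=z_2$ and $\omega_a=1/F(\sigma)$. So (2) holds in the limit. We first correct this solution to any order.

**Lemma 3.1.** *For every $n$ and all small $\varepsilon$, there is an embedding $(x,y)$ of $B$ that depends smoothly on $\varepsilon^2$, equals $Z_0$ at $\varepsilon=0$, commutes with both reflections, and satisfies*

$$\{x,y\}=F(\sigma),\qquad \|P\omega_a\|_0=O(\varepsilon^{2n+2}).$$

**Proof.** We look for formal series $x=\sum\varepsilon^{2k}x_k$ and $y=\sum\varepsilon^{2k}y_k$ with $(x_0,y_0)=Z_0$. The coefficients are to be polynomials, with $x_k$ odd in $z_1$ and even in $z_2$, and $y_k$ even in $z_1$ and odd in $z_2$.

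Suppose the terms of order less than $k$ are known. By (7), the equation $R\omega_a=0$ at order $\varepsilon^{2k}$ prescribes $\partial_2(R^2x_k+x_k)$ as a polynomial that is odd in both variables. Thus we must solve

$$R^2x_k+x_k=f_k(z)+p_k(z_1).$$

Here $f_k$ is a known polynomial with the parity of $x_k$, and $p_k$ is an odd polynomial at our disposal.

Polynomials of this parity are combinations of $|z|^{2j}\operatorname{Re}(z_1+iz_2)^l$ with $l$ odd. On these, $R^2+1$ acts as multiplication by $1-l^2$. The monomial $z_1^{2j+1}$ contains $|z|^{2j}z_1$ with a positive coefficient. We can therefore choose $p_k$ to cancel all terms with $l=1$, and then solve for $x_k$. Next, the equation $\{x,y\}=F$ prescribes $\partial_2y_k$, which determines $y_k$.

Now truncate the series for $x$ after the term of order $\varepsilon^{2n}$. For small $\varepsilon$, the functions $(x,z_2)$ are coordinates on a slightly larger disk. Define

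$$y=\int_0^{z_2}\frac{F(\sigma)}{\partial_1x}\,dz_2,$$

where the integral is taken at fixed $x$. Then $\{x,y\}=F$ exactly, and $(x,y)$ is injective. The Taylor coefficients of $y$ in $\varepsilon^2$, up to order $n$, are $y_0,\dots,y_n$. Hence $R\omega_a=O(\varepsilon^{2n+2})$ by (7), and the lemma follows. ∎

Denote the matrix given by Lemma 3.1 by $a_\varepsilon$, and write $Q_\varepsilon=Q_{a_\varepsilon}$. With $G(\sigma)=1/F(\sigma)$, the limiting form is

$$Q_0(\varphi)=\int_B\big(G\,(\partial_2\varphi)^2+G'\varphi^2\big)\,dz .$$

Let $V_+$ and $V_-$ consist of the functions $\varphi=P\varphi\in H^1_0$ that are even in $z_2$ and, respectively, even or odd in $z_1$. A function odd in $z_1$ automatically has zero circular means. So the condition $\varphi=P\varphi$ is a constraint only in $V_+$, and there it forces positivity.

**Lemma 3.2.** *$Q_0(\varphi)>0$ for every nonzero $\varphi\in V_+$.*

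**Proof.** Let $\chi=R^{-1}\varphi\in H^1_0$, and write $\alpha=\partial_1\chi$, $\beta=\partial_2\chi$. Then

$$\partial_1\varphi=R\alpha+\beta,\qquad \partial_2\varphi=R\beta-\alpha .$$

Since $G$ is radial,

$$-2\int G\,\alpha R\beta=\int G\,(\beta R\alpha-\alpha R\beta)=\int G\,\big(\{\varphi,\chi\}-\alpha^2-\beta^2\big).$$

Moreover,

$$\int G\{\varphi,\chi\}=\int\varphi\{\chi,G\}=-\int G'\varphi^2 .$$

Expanding $(R\beta-\alpha)^2$ and using these two identities, we obtain

$$Q_0(\varphi)=\int_BG\,\big((R\beta)^2-\beta^2\big)\,dz. \tag{8}$$

The function $\chi$ is odd in both variables. Hence $\beta$ contains only the angular modes $\cos l\theta$ with $l$ odd. By (8), $Q_0(\varphi)\ge0$, with equality only if $\beta=z_1m(\sigma)$ for some $m\in L^2_{\rm loc}(0,1/2]$.

Suppose equality holds. Since $\chi=0$ on $\partial B$, the integral of $\beta$ over almost every vertical chord vanishes. This means

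$$\int_s^{1/2}\frac{m(\sigma)\,d\sigma}{\sqrt{\sigma-s}}=0\quad\text{for a.e. }s\in(0,1/2).$$

Abel's equation has only the trivial solution, so $m=0$. Then $\chi=0$ and $\varphi=0$. ∎

**Lemma 3.3.** *There is $\kappa>0$ such that $Q_\varepsilon(\varphi)\ge\kappa\varepsilon^2\|\varphi\|_1^2$ on $V_+$ for all small $\varepsilon$.*

**Proof.** We have $\partial_y=G\{x,\cdot\}=G\partial_2+O(\varepsilon^2)$ as vector fields, and $\omega_{a_\varepsilon}=G+O(\varepsilon^2)$ in $C^1$. Also, $\varphi_x^2+\varphi_y^2$ is uniformly comparable to $|\nabla\varphi|^2$. Therefore, for some $\kappa>0$,

$$Q_\varepsilon(\varphi)\ge Q_0(\varphi)+3\kappa\varepsilon^2\|\varphi\|_1^2-C\varepsilon^2\big(\|\partial_2\varphi\|_0+\|\varphi\|_0\big)\|\varphi\|_1 .$$

Since $\|\partial_2\varphi\|_0^2\le C\big(Q_0(\varphi)+\|\varphi\|_0^2\big)$, it follows that

$$Q_\varepsilon(\varphi)\ge(1-C\varepsilon^2)Q_0(\varphi)+2\kappa\varepsilon^2\|\varphi\|_1^2-C\varepsilon^2\|\varphi\|_0^2. \tag{9}$$

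For every $\tau>0$ there is $C_\tau$ such that

$$\|\varphi\|_0^2\le\tau\|\varphi\|_1^2+C_\tau Q_0(\varphi)\quad\text{on }V_+. \tag{10}$$

Otherwise there would be a sequence bounded in $H^1$, with $\|\varphi_j\|_0=1$ and $Q_0(\varphi_j)\to0$. A weak limit $\varphi$ would satisfy $\|\varphi\|_0=1$ and $Q_0(\varphi)\le0$, contrary to Lemma 3.2.

Insert (10) into (9) with $\tau=\kappa/C$, and then take $\varepsilon$ small. ∎

**Lemma 3.4.** *If $H'(x_0)>0$ for some $x_0\in(0,1)$, then $Q_0(\varphi)<0$ for some smooth $\varphi\in V_-$.*

**Proof.** In the coordinates $(x,y)=Z_0$ we have $\psi_{yy}=h(\psi)$, where $h(\Psi(\sigma))=G(\sigma)$, and

$$Q_0(\varphi)=\int\big(\varphi_y^2+h'(\psi)\varphi^2\big)\,dx\,dy .$$

The function $w(y)=\psi_x(x_0,y)$ is even and solves $w''=h'(\psi)w$. Furthermore,

$$w(0)=x_0F(x_0^2/2)>0,\qquad w(H(x_0))=-H'(x_0)\,\psi_y(x_0,H(x_0))<0 .$$

So $w$ has two zeros inside $(-H(x_0),H(x_0))$, and the first Dirichlet eigenvalue of $-\partial_y^2+h'(\psi)$ on this interval is negative.

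Choose an even function $\eta(y)$, compactly supported in the interval, on which the corresponding form is negative. Take $\varphi=\eta(y)\zeta(x)$, where $\zeta\not\equiv0$ is odd and supported close to $\pm x_0$. ∎

**Proof of Theorem 1.2.** Apply Lemma 3.1 with $n=\max(m_0,2)$. Let $\Sigma$ consist of both reflections, and take

$$e=0,\qquad K=C\varepsilon^{-2},\qquad \delta=C\varepsilon^{2n+2}.$$

By Lemma 3.3, the hypotheses of Proposition 2.2 hold for small $\varepsilon$. We obtain $g$ such that $a=(a_\varepsilon)_g$ satisfies (2), and

$$\|g-\mathrm{id}\|_5+\|a-a_\varepsilon\|_5=O(\varepsilon^4).$$

The embedding $Z_\varepsilon=(x,y)\circ g$ has properties (i) and (ii).

By (4), the form $Q_a$ is still coercive on $V_+$. Under the assumption of (iii), Lemma 3.4 shows that for small $\varepsilon$ it takes a negative value on a smooth element of $V_-$. Since $Q_a$ is the second variation of the energy, (iii) follows. ∎

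## 4. Loss of symmetry

**Proof of Theorem 1.1.** Take $F(\sigma)=1+4\sigma$. Then

$$Z_0(z)=\Big(z_1,\ z_2\big(1+2z_1^2+\tfrac23z_2^2\big)\Big),\qquad H(x)=\tfrac13(5+4x^2)\sqrt{1-x^2},$$

so $H'(x)>0$ for small $x>0$. For $(x,y)=Z_0$ we also have

$$x\,Ry-y\,Rx=|z|^2+2z_1^4+\tfrac23z_2^4 .$$

Thus the images of all circles $|z|=\mathrm{const}$ are strictly star-shaped about the origin. By Theorem 1.2 (i), the same is true for $Z_\varepsilon$ when $\varepsilon$ is small.

Fix such an $\varepsilon$. Let $X:D\to\mathbb R^2$ be the embedding $(x_\varepsilon,\varepsilon y_\varepsilon)$ of Theorem 1.2, written in the variables $\xi$, and let $a$ be its matrix. Then $\omega_a=h(\rho)$. The form $Q_a$ is coercive on $V_+$ and takes a negative value on $V_-$. From now on, constants may depend on $\varepsilon$.

*Step 1: the critical streamline.* For $0<t\le1$, put

$$X^t(\xi)=X(t\xi),\qquad a^t(\xi)=a(t\xi).$$

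The domain $\Omega_t$ bounded by $X^t(\partial D)$ is the interior of a streamline, and $\omega_{a^t}=h(t^2\rho)$ is radial. So each $\Omega_t$ carries a doubly symmetric isochronal flow. By (5), the form $Q_{a^t}$ is obtained by rescaling the restriction of $Q_a$ to functions supported in $tD$. In particular it is coercive on $V_+$, locally uniformly in $t$.

On $V_-$, the operator $L_{a^t}$ equals

$$-\operatorname{div}(a^t\nabla\,\cdot\,)+t^2h'(t^2\rho).$$

Its lowest eigenvalue $\mu(t)$ is the first Dirichlet eigenvalue on the half-disk $D\cap\{\xi_1>0\}$. Hence $\mu(t)$ is simple. The corresponding eigenfunction $e_t\in V_-$, normalized in $L^2$ and positive for $\xi_1>0$, is smooth and depends continuously on $t$ in $C^\infty$.

The number $t^{-2}\mu(t)$ is the first eigenvalue of a fixed elliptic operator on the half of $tD$. It is continuous and strictly decreasing in $t$, positive for small $t$, and negative at $t=1$. So it changes sign at a single point $t_*\in(0,1)$.

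Choose $t_-<t_*<t_+$ in $(0,1)$, close enough to $t_*$ that the second eigenvalue on $V_-$ is positive throughout $I=[t_-,t_+]$. The spaces $V_+$ and $V_-$ are orthogonal for $Q_{a^t}$. Therefore $Q_{a^t}$ is coercive, uniformly for $t\in I$, on

$$\{\varphi\in V_+\oplus V_-:\ \varphi\perp e_t\}.$$

*Step 2: a second flow.* For small $s>0$, let $g_{t,s}$ be the time-one map of the field $\{sR^{-1}e_t,\cdot\}$, and put $b=(a^t)_{g_{t,s}}$. The map $g_{t,s}$ commutes with the reflection $\xi_2\mapsto-\xi_2$. Uniformly in $t\in I$, we have $b=a^t+O(s)$ in every $H^k$, and by (3),

$$P\omega_b=-s\mu(t)e_t+O(s^2)\quad\text{in }L^2 .$$

Apply Proposition 2.2 to $b$, with $e=e_t$ and with $\Sigma$ consisting of this one reflection, so that $V=V_+\oplus V_-$. By Step 1 and (4), we may take $K$ independent of $t$ and $s$, and $\delta=Cs^2$. We obtain a diffeomorphism $g'=\mathrm{id}+O(s^{4/3})$ such that

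$$P\omega_{b_{g'}}=\lambda(t,s)\,e_t,\qquad \lambda(t,s)=-s\mu(t)+O(s^{4/3}).$$

Moreover, $\lambda(t,s)$ is continuous in $t$.

If $s$ is small, then $\lambda(t_-,s)<0<\lambda(t_+,s)$. Hence $\lambda(t,s)=0$ for some $t\in I$. For this $t$, the embedding $X^t\circ g_{t,s}\circ g'$ satisfies (2), and so it defines an isochronal flow in $\Omega=\Omega_t$.

*Step 3: conclusion.* Pulled back by $X^t$, the stream functions of our two flows in $\Omega$ are

$$\rho\qquad\text{and}\qquad \rho\circ(g_{t,s}\circ g')^{-1}=\rho+se_t+O(s^{4/3}).$$

The first is even in $\xi_1$. For small $s$ the second is not. Its mirror image is therefore the stream function of a third isochronal flow in $\Omega$.

The three flows are distinct, and they have the same period and the same sense of rotation. Hence no two of them are proportional.

The domain $\Omega$ is star-shaped and symmetric in both axes. Since $t<1$, its boundary is an interior streamline, without stagnation points, of a smooth steady flow in $\Omega_1$. By [N, Theorem 1.1], it is real-analytic. ∎
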